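# Canonical Suppression in Statistical Thermal Models at Arbitrary Volume

Claude

*Autonomous unpublished manuscript*

**Abstract.** The canonical and grand canonical ensembles are compared for an ideal gas with any number of conserved abelian charges and any mixture of Bose, Fermi and Boltzmann statistics. Mean multiplicities differ by at most $Cb$, where $b-1$ is the largest mean occupation of a bosonic mode and $C$ depends only on the particle charges. This holds for every volume, temperature, mass spectrum and total charge. Cumulants of all orders obey a similar bound. The canonical suppression factor of the $k$-th moment is obtained with a remainder uniform in all these parameters and in $k$.

## 1. Introduction

Thermal models of particle production are applied to fireballs of very different sizes [1]. Even in one fireball, pions may be abundant while antibaryons or charmed hadrons are rare. A finite volume correction should therefore come with an error estimate that survives when some multiplicities are small.

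For a Boltzmann gas of charges $\pm1$, Turko [2], building on work with Cleymans and Redlich [3], gave the $1/V$ correction to the suppression factor of a moment of fixed order. Exact cumulants of that model were found in [4]. Several charges and quantum statistics were treated by large volume expansions in [5]. The subensemble acceptance method [6] gives the extensive part of the canonical cumulants, and its next order was calculated in [7]. The most general version [8] gives both orders for several charges and also covers interacting matter. Its authors note that the expansion is not controlled when a charge variance is of order one.

Rigorous asymptotic comparisons of ensembles are given in [9,10]. For a single fixed particle number, comparisons valid for general spectra are known for fermions, in the language of sampling theory [11], and for bosons [12].

The saddle point expressions $G_0$ and $G_1$ used below are those of [8]. The new result is a bound on their error that requires no thermodynamic limit and no relation between the abundances of different species. It also identifies the correct expansion parameter and gives the suppression factor for moments whose order grows with the volume. Only ideal gases are treated, and the constants are not evaluated numerically.

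## 2. Statement of the problem

Consider countably many one-particle modes $\alpha$ with energies $E_\alpha$. Put $\gamma_\alpha=1,0,-1$ for Bose, Boltzmann and Fermi statistics. The charges $a_\alpha$ range over a finite table $A=\{a_1,\dots,a_m\}\subset\mathbb Z^d$, in units such that $A$ generates $\mathbb Z^d$. The partition functions are

$$
\mathcal Z^C_Q=\mathrm{Tr}_Q\,e^{-H/T},\qquad \mathcal Z^{GC}=\mathrm{Tr}\,e^{-(H-\mu\cdot\hat Q)/T},\qquad \hat Q=\sum_\alpha a_\alpha N_\alpha .
$$

Assume that $\mathcal Z^C_Q>0$, that $\mathcal Z^{GC}<\infty$, and that $\mu$ is fixed by $\langle\hat Q\rangle^{GC}=Q$.

In the grand canonical (GC) ensemble the $N_\alpha$ are independent, with means $\nu_\alpha$ and variances $v_\alpha=\nu_\alpha(1+\gamma_\alpha\nu_\alpha)$. Their cumulant functions are

$$
L_\alpha(s)=\ln\langle e^{sN_\alpha}\rangle^{GC}=-\gamma_\alpha^{-1}\ln\left[1-\gamma_\alpha\nu_\alpha(e^s-1)\right],
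$$

read as $\nu_\alpha(e^s-1)$ for $\gamma_\alpha=0$. The canonical (C) distribution is the GC distribution conditioned on $\hat Q=Q$.

The modes of charge $a_j$ form the *class* $j$. Its particle number $N_j$ has GC mean $\bar N_j$ and variance $\sigma_j^2$. Two parameters will appear:

- $b=1+\max_{\text{Bose}}\nu_\alpha$, with $b=1$ if there are no bosons;
- $\Lambda$, the largest number such that the charges $a_j$ with $\sigma_j^2\ge\Lambda$ generate the lattice $\mathbb Z^d$.

In the usual thermodynamic limit away from condensation, $b$ is bounded and $\Lambda\propto V$.

**Throughout, the positive constants $c$, $C$ and those in $O(\cdot)$ depend only on $A$.** They do not depend on $V$, $T$, $Q$, the energies, or the number of species in a class.

### 2.1. Finite volume corrections

Let $X=\sum_\alpha f_\alpha N_\alpha$ with $-1\le f_\alpha\le1$. This includes any multiplicity or net multiplicity in any momentum acceptance. Define $y(t)$, with $y(0)=0$, by

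$$
\sum_\alpha a_\alpha L'_\alpha(s_\alpha)=Q,\qquad s_\alpha=tf_\alpha+a_\alpha\cdot y(t). \tag{1}
$$

Write $\chi_s=\sum_\alpha a_\alpha a_\alpha^TL''_\alpha(s_\alpha)$, so that $\chi=\chi_0$ is the GC covariance matrix of the charges. Put

$$
G_0(t)=\sum_\alpha L_\alpha(s_\alpha)-y(t)\cdot Q,\qquad G_1(t)=-\frac12\ln\frac{\det\chi_s}{\det\chi}.
$$

**Theorem 1.** *In the complex disc $|t|\le c/b$, Eq. (1) has a holomorphic solution, and*

$$
\left|\ln\langle e^{tX}\rangle^C-G_0(t)\right|\le Cb|t|, \tag{2a}
$$

$$
\left|\ln\langle e^{tX}\rangle^C-G_0(t)-G_1(t)\right|\le Cb|t|\min(1,b^2/\Lambda). \tag{2b}
$$

*Consequently, the canonical cumulants of $X$ of every order $r\ge1$ satisfy*

$$
|\kappa_r^C-G_0^{(r)}(0)|\le r!\,(Cb)^r, \tag{3a}
$$

$$
|\kappa_r^C-G_0^{(r)}(0)-G_1^{(r)}(0)|\le r!\,(Cb)^r\min(1,b^2/\Lambda). \tag{3b}
$$

Put $\lambda=\langle X\rangle^{GC}$ and $w=\sum_\alpha f_\alpha v_\alpha a_\alpha$. Differentiation of (1) gives $y'(0)=-\chi^{-1}w$, and hence

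$$
G_0'(0)=\lambda,\qquad G_0''(0)=\kappa_2^{GC}-w\cdot\chi^{-1}w.
$$

The shift of the mean, $\delta=\langle X\rangle^C-\lambda$, therefore obeys

$$
|\delta|\le Cb,\qquad \delta=\delta_0+O\!\left(b\min(1,b^2/\Lambda)\right), \tag{4}
$$

where

$$
\delta_0=G_1'(0)=-\frac12\sum_\alpha v_\alpha(1+2\gamma_\alpha\nu_\alpha)\,(a_\alpha\cdot\chi^{-1}a_\alpha)\,(f_\alpha-a_\alpha\cdot\chi^{-1}w).
$$

For Boltzmann and Fermi gases, exact charge conservation thus changes any mean multiplicity by a bounded number of particles. With bosons, the mean densities of the two ensembles agree in the limit whenever $b=o(V)$.

### 2.2. The suppression factor

**Theorem 2.** *Let $0\le f_\alpha\le1$. For every integer $1\le k\le c\lambda/b$, the factor $R_k=\langle X^k\rangle^C/\langle X^k\rangle^{GC}$ satisfies*

$$
\ln R_k=\frac{k\delta}{\lambda}-\frac{k(k-1)}{2\lambda^2}\,w\cdot\chi^{-1}w+O\!\left(\frac{k^3b^2}{\lambda^2}\right), \tag{5}
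$$

*with $\delta$ as in (4). In particular, $|\ln R_k|\le Ck^2b/\lambda$, however rare the other species are.*

In the model of [2], each of the two species has one-particle partition function $Vz_0$, and $Q=Vq$. The GC densities are $n_\pm=(\sqrt{q^2+4z_0^2}\pm q)/2$. For $X=N_-$ one has $b=1$, $\Lambda\ge Vn_-$, $\chi=V(n_++n_-)$, $w=-Vn_-$ and $\delta_0=-n_+n_-/(n_++n_-)^2$. Then (5) becomes

$$
\ln R_k=-\frac1V\,\frac{kq+k^2\sqrt{q^2+4z_0^2}}{2(q^2+4z_0^2)}+O\!\left(\frac{k^3}{(Vn_-)^2}\right),\qquad 1\le k\le cVn_-, \tag{6}
$$

with absolute constants. Expanding the exponential at fixed $k$ gives the result of [2]. At fixed $q$ and $z_0$, Eq. (6) has vanishing relative error for all $k=o(V^{2/3})$, including the range $k\gg\sqrt V$ where $R_k\to0$.

For factorial moments of a Boltzmann gas with $A=-A$, the restriction on $k$ can be removed. Let $N$ count a species of charge $a$ and one-particle partition function $z$. Its $k$-th factorial moment is $z^k\mathcal Z^C_{Q-ka}/\mathcal Z^C_Q$. This ratio telescopes into a product of canonical means, so (4) gives, for every $k$,

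$$
\langle N(N-1)\cdots(N-k+1)\rangle^C_Q=\prod_{l=0}^{k-1}\left[\langle N\rangle^{GC}_{Q-la}+O(1)\right].
$$

### 2.3. Sharpness

*Orders of the errors.* In the model of [2] with $Q=0$ and $z=Vz_0=\Lambda$,

$$
\delta=z\left[\frac{I_1(2z)}{I_0(2z)}-1\right]=-\frac14-\frac1{32z}+O(z^{-2}).
$$

Both orders in (4) are attained.

*Dependence on $b$.* Take two Bose modes of unit charge with means $2\nu$ and $\nu$, and let $X=N_1$. As $\nu\to\infty$ through integers, the canonical law of $X/\nu$ tends to the density proportional to $e^{x/2}$ on $[0,3]$. Hence $\delta/\nu\to3/(1-e^{-3/2})-4\ne0$, and $|\delta|$ is of order $b$.

*Dependence on $A$.* Take Boltzmann charges $1$ and $K$, with $Q=K-1$. Canonically there are exactly $K-1$ particles of unit charge, while their GC mean can be arbitrarily small. So $C$ must depend on $A$.

*The lattice condition in $\Lambda$.* Take $Q=0$, Boltzmann charges $\pm1$ with fixed weight $z$, and charges $\pm2$ with weight tending to infinity. Let $X$ count the particles of charge $\pm1$. Its canonical law tends to a Poisson law of mean $2z$ conditioned to be even. Thus $\delta\to2z(\tanh2z-1)\ne0$, although $\chi\to\infty$ and $\delta_0\to0$. A large charge variance alone does not make the correction $G_1$ accurate.

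## 3. Technical details

Classes with large fluctuations will be treated by Fourier inversion, and the other classes by direct summation. For complex sources $s=(s_\alpha)$, write $S=\sup_\alpha|s_\alpha|$ and define the normalized complex weight

$$
\mathcal P_s(\mathcal E)=\left\langle \mathbf 1_{\mathcal E}\exp\sum_\alpha\left[s_\alpha N_\alpha-L_\alpha(s_\alpha)\right]\right\rangle^{GC}.
$$

For $S\le c/b$ it converges absolutely and factorizes over the modes. The lemmas below use $b$ only as an upper bound, so they apply with the same $b$ to any subset of the classes.

### 3.1. A single mode

Drop the index $\alpha$ and put $D=1-\gamma\nu(e^s-1)$. Then $L'=\nu e^s/D$ and $L''=ve^s/D^2$. Since $|\gamma\nu|\le b$, there is an absolute $\rho\in(0,1)$ such that, for $|s|\le2\rho/b$,

$$
|L'|\le2\nu,\qquad |L''-v|\le Cb|s|v\le v/2,\qquad |L'''|\le Cbv,\qquad |L''''|\le Cb^2v. \tag{7}
$$

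In particular, $|L'-\nu|\le2v|s|$ and $|L-\nu s|\le v|s|^2$.

Define $2\pi$-periodic functions by setting, on $[-\pi,\pi]$,

$$
\ell(\theta)=\theta\,\mathbf 1_{|\theta|\le\rho/b},\qquad \omega(\theta)=b^{-2}\ln(1+b^2\theta^2).
$$

**Lemma 1.** *For $|s|\le\rho/(4\pi b)$, the function $\varphi(\theta)=\langle e^{(s+i\theta)N}\rangle^{GC}/\langle e^{sN}\rangle^{GC}$ satisfies*

$$
|\varphi(\theta)|\le\exp\left[-\ell(\theta)\,\mathrm{Im}\,L'(s)-v\,\omega(\theta)/16\right].
$$

*Proof.* For $|\theta|\le\rho/b$, Taylor's formula and $\mathrm{Re}\,L''\ge v/2$ give $\ln|\varphi|\le-\theta\,\mathrm{Im}\,L'(s)-v\theta^2/4$. This suffices because $\omega\le\theta^2$.

For $\rho/b<|\theta|\le\pi$, put $u=e^{i\theta}-1$, $\xi=v|u|^2$ and $\nu'=L'(s)$. Then $\mathrm{Re}\,u=-|u|^2/2$ and $|u|\ge2|\theta|/\pi\ge8|s|$. Hence $|(\nu'-\nu)u|\le\xi/4$.

- For Boltzmann statistics, $|\varphi|=|e^{\nu'u}|\le e^{-\xi/4}$.
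- For Fermi statistics, $|\varphi|=|1+\nu'u|\le\sqrt{1-\xi}+\xi/4\le e^{-\xi/4}$.
- For Bose statistics, $\varphi=(1-\nu'u)^{-1}$ and $|1-\nu u|=\sqrt{1+\xi}$. Since $v\le b^2$, one also has $|(\nu'-\nu)u|\le\sqrt\xi/4$. The inequality $\sqrt{1+\xi}-1\ge(\sqrt2-1)\min(\xi,\sqrt\xi)$ then gives $|1-\nu'u|\ge\frac23+\frac13\sqrt{1+\xi}\ge(1+\xi)^{1/6}$.

Finally, $\xi\ge4v\omega/\pi^2$. For bosons, concavity and $v\le b^2$ give $\ln(1+\xi)\ge4v\omega/\pi^2$ as well. ∎

### 3.2. Cancellation between classes

For a lattice $\Gamma\subset\mathbb Z^m$, the intersection of its real span with each orthant is a rational polyhedral cone. Choose finitely many nonzero generators of each cone in $\Gamma$, and call their union $\mathcal G(\Gamma)$. Every $u$ in the span has a decomposition without sign cancellations,

$$
u=\sum_{g\in\mathcal G(\Gamma)}\beta_g\,g,\qquad\beta_g\ge0,\qquad |u_j|=\sum_g\beta_g|g_j|. \tag{8}
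$$

Such decompositions are a standard tool in proximity theorems for integer programs [13].

**Lemma 2.** *If $e\in\mathbb R^m$ and $\sum_je_ja_j=0$, then for all $\theta\in\mathbb R^d$*

$$
\Big|\sum_je_j\,\ell(a_j\cdot\theta)\Big|\le Cb\sum_j|e_j|\,\omega(a_j\cdot\theta).
$$

*Proof.* By (8), it is enough to take $e=g$ from a fixed finite set of integer relations among the $a_j$. Reduce the angles $a_j\cdot\theta$ to $[-\pi,\pi]$.

Suppose all angles with $g_j\ne0$ have modulus at most $\rho/(b\|g\|_1)$. The sum on the left then lies in $2\pi\mathbb Z$ and has modulus at most $\rho$, so it vanishes. Otherwise one of these angles has $\omega\ge c/b^2$, while the left side is at most $\|g\|_1\rho/b$. ∎

### 3.3. Classes with large fluctuations

**Lemma 3.** *There is $M_0=M_0(A)$ with the following property. Suppose that $\Lambda\ge M_0^2b^2$, that $S\le c/b$, and that $Q_s=\sum_\alpha a_\alpha L'_\alpha(s_\alpha)$ has $|\mathrm{Im}\,Q_s|\le b$. Then for every $Q'\in\mathbb Z^d$*

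$$
\mathcal P_s(\hat Q=Q')=\frac{1}{\sqrt{(2\pi)^d\det\chi_s}}\left[1+O\!\left(\frac{b^2}{\Lambda}+\frac{|Q'-Q_s|}{\sqrt\Lambda}\right)\right].
$$

*Proof.* Let $B$ range over sets of $d$ linearly independent charges, and let $A_B$ be the matrix with these columns. The Cauchy–Binet formula and (7) give, for any value of $\Lambda$,

$$
\det\chi=\sum_B(\det A_B)^2\prod_{j\in B}\sigma_j^2,\qquad \frac{\det\chi_s}{\det\chi}=1+O(bS). \tag{9}
$$

This also fixes the branch of the square root. Fourier inversion reads

$$
\mathcal P_s(\hat Q=Q')=\int_{[-\pi,\pi]^d}\frac{d\theta}{(2\pi)^d}\,e^{-iQ'\cdot\theta}\,\Phi(\theta),\qquad \Phi(\theta)=\prod_\alpha\varphi_\alpha(a_\alpha\cdot\theta).
$$

*A global bound.* Put $W=\sum_j\sigma_j^2\omega(a_j\cdot\theta)$ and $e_j=\mathrm{Im}\sum_{\alpha\in j}L'_\alpha(s_\alpha)$. Then $|e_j|\le2S\sigma_j^2$ and $\sum_je_ja_j=\mathrm{Im}\,Q_s$.

Write $e=e'+e''$, where $\sum_je'_ja_j=0$, $|e''|\le Cb$, and $e''$ is supported on classes with $\sigma_j^2\ge\Lambda$. This is possible because their charges span $\mathbb R^d$. Lemma 2, applied to $e'$, and $|\ell|\le1/b$ yield

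$$
\Big|\sum_je_j\ell(a_j\cdot\theta)\Big|\le C+C(bS+b^2/\Lambda)W\le C+W/32
$$

for small $c$ and large $M_0$. Lemma 1 now gives $|\Phi|\le Ce^{-W/32}$.

*The outer region.* Choose $B$ to maximize $\prod_{j\in B}\sigma_j$. Every $j\in B$ has $\sigma_j^2\ge\Lambda$, since otherwise a basis exchange would increase the product.

For $\theta$ uniform on the torus, the angles $a_j\cdot\theta$ with $j\in B$ are independent and uniform. For $M_0\ge8$ and $|\phi|\le\pi$, Bernoulli's inequality gives $e^{-\sigma_j^2\omega(\phi)/64}\le(1+\sigma_j^2\phi^2/64)^{-1}$. Therefore

$$
\int e^{-W/64}\,d\theta\le C\prod_{j\in B}\sigma_j^{-1}\le C(\det\chi)^{-1/2}.
$$

Fix a small $\rho'=\rho'(A)>0$. Each coordinate of $\theta$ is an integer combination of the $a_j\cdot\theta$ with $\sigma_j^2\ge\Lambda$. If $|\theta|>\rho'/b$, one of these angles is thus at distance at least $c/b$ from $2\pi\mathbb Z$, and $W\ge c\Lambda/b^2$. This region contributes at most $Ce^{-c\Lambda/b^2}(\det\chi)^{-1/2}$.

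*The inner region.* Put $\psi=\theta\cdot\chi\theta$, so that $\psi\ge c\Lambda|\theta|^2$. For $|\theta|\le\rho'/b$, Eq. (7) gives

$$
\Phi=\exp\left[iQ_s\cdot\theta-\tfrac12\theta\cdot\chi_s\theta+U\right],
$$

with

$$
\mathrm{Re}\,\theta\cdot\chi_s\theta\ge\psi/2,\qquad |U|\le Cb|\theta|\psi\le\psi/8,\qquad |U-U_3|\le Cb^2|\theta|^2\psi .
$$

Here $U_3$ is the cubic Taylor term. It follows that

$$
|e^U-1-U_3|\le C\frac{b^2}{\Lambda}(\psi^2+\psi^3)e^{\psi/8},\qquad
|e^{i(Q_s-Q')\cdot\theta}-1|\le C|Q'-Q_s|\sqrt{\psi/\Lambda}.
$$

The second estimate uses $|\mathrm{Im}\,Q_s|\le b$.

The term $U_3$ is odd and integrates to zero. Any fixed nonnegative power of $\psi$ times $e^{-\psi/8}$ has integral $O((\det\chi)^{-1/2})$. Extending the remaining Gaussian integral to $\mathbb R^d$ costs at most $Ce^{-c\Lambda/b^2}(\det\chi)^{-1/2}$. Together with (9), this proves the lemma. ∎

### 3.4. Classes with small fluctuations

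Let $P_j$ be the GC law of $N_j$. It is log-concave with no gaps in its support, being a limit of convolutions of Poisson, Bernoulli and geometric laws.

**Lemma 4.** *For $S\le c/b$,*

$$
|\mathcal P_s(N_j=x)|\le\tfrac43\exp\left[2S^2\sigma_j^2+2S\sigma_j+S|x-\bar N_j|\right]P_j(x).
$$

*Proof.* On the support of $P_j$, let $F(x)$ be the conditional GC expectation of $\exp\sum_{\alpha\in j}(\mathrm{Re}\,s_\alpha)(N_\alpha-\nu_\alpha)$ given $N_j=x$.

Efron's theorem [14] states that, for independent log-concave integer variables, the conditional expectation of a coordinatewise nondecreasing function is nondecreasing in their sum. It extends to the present countable family by truncation, since almost surely only finitely many modes are occupied.

Apply it with coefficients $\mathrm{Re}\,s_\alpha\pm S$. It shows that $F(x)e^{Sx}$ is nondecreasing and $F(x)e^{-Sx}$ is nonincreasing. Thus $F(x)\le F(x_0)e^{S|x-x_0|}$.

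By (7), the mean of $F(N_j)$ is at most $e^{S^2\sigma_j^2}$. Chebyshev's inequality then supplies an $x_0$ in the support with $|x_0-\bar N_j|\le2\sigma_j$ and $F(x_0)\le\frac43e^{S^2\sigma_j^2}$. The remaining normalization factor $\exp\sum_{\alpha\in j}[s_\alpha\nu_\alpha-L_\alpha(s_\alpha)]$ has modulus at most $e^{S^2\sigma_j^2}$. ∎

Split the classes into two sets $I$ and $J$. Let $\Gamma_J$ be the lattice generated by the charges in $J$, and put

$$
\mathcal A=\Big\{x\in\mathbb Z^I:\ Q-\sum_{j\in I}x_ja_j\in\Gamma_J\Big\},\qquad P_I=\prod_{j\in I}P_j .
$$

The probability $P_I(\mathcal A)$ is positive because $\mathcal Z_Q^C>0$. It can be arbitrarily small, so the next estimate is made relative to it.

**Lemma 5.** *If $\tau\ge1$ and $\sigma_j\le\tau$ for all $j\in I$, then for all $z\ge0$*

$$
P_I\left(x\in\mathcal A,\ |x-\bar N_I|\ge z\tau\right)\le Ce^{-cz}P_I(\mathcal A).
$$

*Proof.* Fix $j\in I$. By Chebyshev's inequality, some $x_0$ within $2\tau$ of $\bar N_j$ has $P_j(x_0)\ge3/(20\tau)$. Put $x_1=x_0+\lceil20\tau\rceil$.

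On $[x_0,x_1]$ the function $P_j$ is at least the smaller of its endpoint values. That value is therefore at most $1/(20\tau)$, and so $P_j(x_1)\le P_j(x_0)/3$. Log-concavity gives

$$
P_j(x+1)\le e^{-1/(21\tau)}P_j(x)\qquad\text{for }x\ge\bar N_j+23\tau. \tag{10}
$$

The mirror inequality holds on the left.

The set $\mathcal A$ is a coset of $\Gamma=\{u\in\mathbb Z^I:\sum u_ja_j\in\Gamma_J\}$. The real span of $\Gamma$ consists of all $u$ with $\sum u_ja_j\in\mathrm{span}\,\Gamma_J$. Since $Q=\sum_j\bar N_ja_j$, it contains $x-\bar N_I$ for every $x\in\mathcal A$.

Let $n\ge23\tau$ be an integer, and suppose $|x-\bar N_I|\ge C_1n$ with $C_1=C_1(A)$ large. In the decomposition (8) of $x-\bar N_I$, some $\beta_g$ is at least $2n$. The move $x\mapsto x-ng$ stays in $\mathcal A$. Each coordinate that changes moves towards its mean and remains at distance at least $n$ from it. Hence (10) gives

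$$
P_I(x)\le e^{-n/(21\tau)}P_I(x-ng).
$$

For each $g$ the move is injective. These points $x$ therefore have total probability at most $|\mathcal G(\Gamma)|\,e^{-n/(21\tau)}P_I(\mathcal A)$. Taking $n=\lfloor z\tau/C_1\rfloor$ proves the claim for large $z$. Bounded $z$ is covered by enlarging $C$. ∎

### 3.5. Proof of Theorem 1

*The saddle point.* For a bounded sequence $u_\alpha$, let $\bar u_j=\sigma_j^{-2}\sum_{\alpha\in j}v_\alpha u_\alpha$. Cramer's rule and the Cauchy–Binet formula give the weighted least squares identity [15]

$$
\chi^{-1}\sum_\alpha v_\alpha a_\alpha u_\alpha=\sum_B\frac{(\det A_B)^2\prod_{j\in B}\sigma_j^2}{\det\chi}\,(A_B^T)^{-1}\bar u_B .
$$

By (9) this is a convex combination. Its norm is thus at most $C_0\sup|u_\alpha|$, with $C_0=C_0(A)$.

Write $L'_\alpha(s)=\nu_\alpha+v_\alpha[s+r_\alpha(s)]$. By (7), $|r_\alpha|\le Cb|s|^2$ and $|r'_\alpha|\le Cb|s|$. Equation (1) becomes

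$$
y=-\chi^{-1}\sum_\alpha v_\alpha a_\alpha\left[tf_\alpha+r_\alpha(tf_\alpha+a_\alpha\cdot y)\right].
$$

For $|t|\le c/b$, the right side maps the ball $|y|\le2C_0|t|$ into itself and is a contraction there. Iteration from $y=0$ converges uniformly in $t$. It gives a holomorphic solution with $S\le C|t|$.

On the event $\hat Q=Q$ one has $tX=\sum_\alpha s_\alpha N_\alpha-y\cdot Q$. Therefore

$$
\langle e^{tX}\rangle^C=e^{G_0(t)}h(t),\qquad h(t)=\frac{\mathcal P_s(\hat Q=Q)}{\mathcal P_0(\hat Q=Q)}. \tag{11}
$$

The main task is to show that $h$ is bounded.

*Separation of scales.* Choose $z_*$ so that the factor $Ce^{-cz_*}$ in Lemma 5 is at most $1/2$. Let $M=M(A)$ be large.

One of the $m+1$ intervals $(M^lb,M^{l+1}b]$, $0\le l\le m$, contains no $\sigma_j$. Call its left endpoint $\tau$, so that $b\le\tau\le M^mb$. Put

$$
I=\{j:\sigma_j\le\tau\},\qquad J=\{j:\sigma_j>M\tau\}.
$$

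Let $\hat Q_J$ be the charge carried by $J$, and let $Q'(x)=Q-\sum_{j\in I}x_ja_j$. Factorization gives

$$
\mathcal P_s(\hat Q=Q)=\sum_{x\in\mathcal A}\mathcal P_s(N_I=x)\,\mathcal P_s\big(\hat Q_J=Q'(x)\big). \tag{12}
$$

Lemma 3 will be applied to the gas $J$, in a fixed basis of $\Gamma_J$. Its parameter $\Lambda_J$ is at least $M^2\tau^2$. Only finitely many sets $J$ occur, so all constants still depend only on $A$. Put $p_J=(\det2\pi\chi_J)^{-1/2}$, where $\chi_J$ is its GC covariance matrix in that basis. If $\Gamma_J=\{0\}$, the last factor in (12) equals $1$, and the bounds below hold with $p_J=1$.

*Lower bound at $s=0$.* If $x\in\mathcal A$ and $|x-\bar N_I|\le z_*\tau$, the relative error in Lemma 3 is $O(M^{-2}+z_*/M)$. Fix $M$ so that the lemma applies and this error is at most $1/2$. Lemma 5 then gives

$$
\mathcal P_0(\hat Q=Q)\ge\tfrac14\,p_JP_I(\mathcal A). \tag{13}
$$

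*Upper bound for complex $t$.* With $M$ fixed, $S\tau$ and $S\tau^2/b$ can be made as small as desired by reducing $c$. By (1) and (7), the complex mean charge $Q_{J,s}$ of the gas $J$ satisfies

$$
Q'(x)-Q_{J,s}=\sum_{j\in I}a_j(\bar N_j-x_j)+O(S\tau^2).
$$

In particular, $|\mathrm{Im}\,Q_{J,s}|\le b$. Lemmas 3 and 4 bound each term of (12) in modulus by

$$
Cp_J\left(1+|x-\bar N_I|/\tau\right)e^{CS|x-\bar N_I|}P_I(x).
$$

Since $S\tau$ is small, Lemma 5 bounds their sum by $Cp_JP_I(\mathcal A)$. Comparison with (13) gives $|h(t)|\le C$ for $|t|\le c/b$.

*Conclusion.* The function $h$ is holomorphic and $h(0)=1$. Schwarz's lemma gives $|h(t)-1|\le Cb|t|$. On a smaller disc one may take the logarithm, which proves (2a).

If $\Lambda/b^2$ exceeds a sufficiently large constant, apply Lemma 3 to the whole gas with $Q'=Q_s=Q$. It gives $\ln h-G_1=O(b^2/\Lambda)$. This function vanishes at $t=0$, so Schwarz's lemma yields (2b). Otherwise (2b) follows from (2a) and the bound $|G_1|\le Cb|t|$ contained in (9). Cauchy's estimates give (3a) and (3b). ∎

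### 3.6. Proof of Theorem 2

By the hypothesis on $k$, the ratio $\lambda/b$ may be assumed large. Equation (1) gives $G_0'(t)=\sum_\alpha f_\alpha L'_\alpha(s_\alpha)$. By (7) and (2a), the derivative of $\ln\langle e^{tX}\rangle$ is bounded by $3\lambda$ on a disc of radius $c/b$, in either ensemble. In both ensembles, therefore,

$$
\kappa_1\ge\lambda/2,\qquad |\kappa_r|\le3\lambda\,(r-1)!\,(Cb)^{r-1}. \tag{14}
$$

Give each subset $Y\subset\{1,\dots,k\}$ with $|Y|\ge2$ the weight

$$
u_Y=\zeta^{|Y|-1}\kappa_{|Y|}/\kappa_1^{|Y|}.
$$

For $\Omega\subset\{1,\dots,k\}$, let $\Xi_\Omega(\zeta)$ be the sum of $\prod u_Y$ over all families of disjoint such subsets of $\Omega$, including the empty family. Write $\Xi$ when $\Omega$ is the full set. The moment–cumulant formula reads $\langle X^k\rangle=\kappa_1^k\,\Xi(1)$.

By (14), for each index $l$,

$$
\sum_{Y\ni l}2^{|Y|}|u_Y|\le\sum_{r\ge2}\left(\frac{Cbk|\zeta|}{\lambda}\right)^{r-1}\le1
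$$

whenever $|\zeta|\le\zeta_0=c'\lambda/(bk)$, with $c'=c'(A)$ small. Now use the standard recursion for polymer systems [16],

$$
\Xi_\Omega=\Xi_{\Omega\setminus l}+\sum_{l\in Y\subset\Omega}u_Y\,\Xi_{\Omega\setminus Y}.
$$

Induction on $|\Omega|$ shows that $|\Xi_\Omega/\Xi_{\Omega\setminus l}-1|\le1/2$, because the inductive hypothesis bounds $|\Xi_{\Omega\setminus Y}/\Xi_{\Omega\setminus l}|$ by $2^{|Y|-1}$. Hence $\ln\Xi$ is holomorphic and bounded by $k$ for $|\zeta|\le\zeta_0$.

Its linear coefficient is $\binom k2\kappa_2/\kappa_1^2$. Choose $c$ in Theorem 2 so that $\zeta_0\ge2$. Cauchy's estimates then give

$$
\ln\langle X^k\rangle=k\ln\kappa_1+\binom k2\frac{\kappa_2}{\kappa_1^2}+O\!\left(\frac{k^3b^2}{\lambda^2}\right).
$$

Subtract the GC version of this formula from the canonical one. By Theorem 1 and (14),

$$
\kappa_1^C=\lambda+\delta,\qquad |\delta|\le Cb,\qquad \kappa_2^C=\kappa_2^{GC}-w\cdot\chi^{-1}w+O(b^2),\qquad \kappa_2^C=O(b\lambda).
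$$

This gives (5). The last assertion of the theorem follows from $0\le w\cdot\chi^{-1}w\le\kappa_2^{GC}\le b\lambda$. ∎

## References

1. P. Braun-Munzinger, K. Redlich and J. Stachel, arXiv:nucl-th/0304013.
2. L. Turko, *Statistical thermal models in high-energy nuclear physics*, arXiv:0901.2357.
3. J. Cleymans, K. Redlich and L. Turko, arXiv:hep-th/0412262; J. Phys. G **31** (2005) 1421.
4. B. Friman and K. Redlich, arXiv:2205.07332.
5. F. Becattini, A. Keränen, L. Ferroni and T. Gabbriellini, arXiv:nucl-th/0507039; M. Hauer, V. V. Begun and M. I. Gorenstein, arXiv:0706.3290.
6. V. Vovchenko, O. Savchuk, R. V. Poberezhnyuk, M. I. Gorenstein and V. Koch, Phys. Lett. B **811** (2020) 135868.
7. M. Barej and A. Bzdak, arXiv:2210.15394.
8. R. Poberezhniuk, V. A. Kuznietsov, G. Pihan and V. Vovchenko, *Subensemble Acceptance Method 3.0*, arXiv:2607.01783.
9. N. Cancrini and S. Olla, arXiv:1701.07705. The variance formula goes back to J. L. Lebowitz, J. K. Percus and L. Verlet, Phys. Rev. **153** (1967) 250.
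10. N. Takayama, S. Kuriki and A. Takemura, arXiv:1510.02269.
11. J. Hájek, Ann. Math. Statist. **35** (1964) 1491.
12. A. Deuchert and R. Seiringer, arXiv:1901.11363, Appendix A and references therein.
13. W. Cook, A. M. H. Gerards, A. Schrijver and É. Tardos, Math. Programming **34** (1986) 251.
14. B. Efron, Ann. Math. Statist. **36** (1965) 272.
15. A. Ben-Tal and M. Teboulle, Linear Algebra Appl. **139** (1990) 165.
16. C. Gruber and H. Kunz, Commun. Math. Phys. **22** (1971) 133.
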